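\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{dfn}[teo]{Definition}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\RE}{\mathbb R}
\newcommand{\CO}{\mathbb C}
\newcommand{\la}{\lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\ve}{\varepsilon}

\title[Well posedness of the NLS equation with a point interaction]
{A short proof of well posedness for the nonlinear Schr\"odinger equation
with a point interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cacciapuoti, Finco and Noja on local and
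global well posedness, in the operator domain, of the nonlinear Schr\"odinger
equation with a point interaction in dimension two and three. The nonlinearity is
treated as a map from $L^{2p}$ to $L^2$. Then only the homogeneous Strichartz
estimate is needed, and we deduce it directly from the free one. The proof uses no
wave operators, no fractional domains and no energy bounds.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the Cauchy problem
\begin{equation}\label{cauchy}
\left\{\begin{aligned}
i\partial_t\psi&=\HH\psi+F(\psi),\qquad F(\psi)=\pm|\psi|^{p-1}\psi,\\
\psi(0)&=\psi_0\in\DD
\end{aligned}\right.
\end{equation}
in $\RE^n$, $n=2,3$, where $\HH$ is the Laplacian with a point interaction at the
origin and $\DD$ is its domain. A function in $\DD$ is an $H^2$ function plus a
multiple of the Green function. Thus \eqref{cauchy} describes solutions of the
nonlinear Schr\"odinger (NLS) equation that carry a logarithmic or Coulomb
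singularity. Stationary solutions of this kind are a classical topic in elliptic
theory; see \cite{Veron}, and \cite{BNS} for their link with point interactions.

Cacciapuoti, Finco and Noja \cite{CFN} proved that \eqref{cauchy} is locally well
posed for $p\geq1$ if $n=2$ and for $1\leq p<3/2$ if $n=3$, and that the solutions
are global if moreover $p<3$. We give a simpler proof of these results, which are
Theorems \ref{local} and \ref{global} below. The original proof adapts the method
of Kato \cite{K87} and has three main inputs. The first is the full set of
Strichartz estimates for $\HH$, obtained in \cite{CMY,DMSY} from the $L^p$
boundedness of the wave operators (see \cite{IS} for a more direct route when
$n=3$). The second is an embedding of the domains of fractional powers of $\HH$
into Sobolev spaces. The third, for global existence, is an energy bound based on
adapted Gagliardo--Nirenberg inequalities. Later works treat rougher data: in the
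energy space for $n=2$ \cite{FGI,FG}, and in $L^2$ and perturbed Sobolev spaces
\cite{GR1,GR2}. They use the same Strichartz estimates. We know of no other proof
for data in $\DD$.

We need none of the three inputs. The admitted powers are exactly those for which
$\DD\subset L^{2p}$, and $F$ is a $C^1$ map from $L^{2p}$ to $L^2$. Measuring both
$\psi$ and $\partial_t\psi$ in $L^{2p}$ therefore keeps every source term in
$L^1_tL^2_x$, where the homogeneous Strichartz estimate is enough. We prove that
estimate on bounded time intervals in Section \ref{s:prel}. Fractional domains are
replaced by the identity $\psi(t)=\psi_0+\int_0^t\partial_t\psi$, read in $L^{2p}$.
In Section \ref{s:wp} we take the source $F(\psi)$ as the unknown, so that the
fixed point is a strong solution by linear semigroup theory. A single Gronwall
inequality then gives uniqueness, continuous dependence and, in Section
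\ref{s:gwp}, global existence from the conservation of mass alone.

Several of the devices are borrowed. Differentiating in time and contracting in a
weaker metric come from \cite{K87}, and the space-time bound in terms of the mass
from Tsutsumi \cite{T}. Placing the nonlinearity in $L^1_tL^2_x$ is common when
only homogeneous estimates are at hand, as in \cite{BGT}. For $n=2$ our linear
argument combines Kato's smoothing method \cite{K66} with the Duhamel formula, in
the spirit of \cite{RS}, and the passage to the variable $|x|^2$ is suggested by
its use for wave operators in \cite{Y}. For $n=3$ we use the standard reduction to
the half-line \cite{AGHH}.

Our linear estimate is local in time, so it does not replace \cite{CMY,DMSY} in
scattering problems. On the other hand, Sections \ref{s:wp} and \ref{s:gwp} use
only self-adjointness, the embedding \eqref{emb} and Proposition \ref{p:str}. They
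apply to any other operator with these three properties.

\section{Preliminaries}\label{s:prel}

We write $\|\cdot\|_\sigma$ for the norm of $L^\sigma(\RE^n)$,
$\|\cdot\|=\|\cdot\|_2$, and $\|\cdot\|_{r,\sigma}$ for the norm of
$L^{r,\sigma}=L^r((0,T);L^\sigma)$. A prime on an exponent denotes its H\"older
conjugate, and $\delta$ is the Dirac mass at the origin. About the free group on
$\RE^d$, $d\leq3$, we use the formula
$e^{it\Delta}\delta=(4\pi it)^{-d/2}e^{i|x|^2/4t}$ and the estimate
\cite[Theorem 2.3.3]{Caz}
\begin{equation}\label{free}
\|e^{it\Delta}f\|_{L^r(\RE;L^\sigma(\RE^d))}\leq C\|f\|_{L^2(\RE^d)},\qquad
\frac2r+\frac d\sigma=\frac d2,\quad 2<r\leq\infty ,
\end{equation}
which for $d=1$ includes $(r,\sigma)=(4,\infty)$.

\subsection{Point interactions}
We recall the definition of $\HH$ from \cite[Chapters I.1 and I.5]{AGHH}. Fix
$\alpha\in\RE$. For $\la\in\CO\setminus(-\infty,0]$ let
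$G^\la=(-\Delta+\la)^{-1}\delta\in L^2$ and, with principal branches,
\[
\frac1{\Lambda^\la}=\frac1{4\pi}\ln\frac{\la}{\la_0}\quad(n=2),\qquad\qquad
\frac1{\Lambda^\la}=\alpha+\frac{\sqrt\la}{4\pi}\quad(n=3),
\]
where $\la_0=4e^{-4\pi\alpha-2\gamma}$ and $\gamma$ is Euler's constant. For any
$\la$ with $\Lambda^\la$ finite, the self-adjoint operator $\HH$ is given by
\begin{equation}\label{def}
\begin{gathered}
\DD=\{\psi=\phi+qG^\la:\ \phi\in H^2(\RE^n),\ q=\Lambda^\la\phi(0)\},\\
(\HH+\la)\psi=(-\Delta+\la)\phi .
\end{gathered}
\end{equation}
Neither $\HH$ nor the \emph{charge} $q=q(\psi)$ depends on $\la$. We set
$\|\psi\|_\DD=\|\psi\|+\|\HH\psi\|$. From \eqref{def} and
$\phi(0)=\int G^\la(-\Delta+\la)\phi\,dx$ we get, for $\psi\in\DD$,
\begin{equation}\label{charge}
\HH\psi=-\Delta\psi-q(\psi)\delta,\qquad
|q(\psi)|\leq|\Lambda^\la|\,\|G^\la\|\,\|(\HH+\la)\psi\| .
\end{equation}
Fix a large $\la>0$. Then $\|\phi\|_{H^2}+|q|\leq C\|\psi\|_\DD$, and $G^\la$
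decays exponentially and has a singularity of order $\ln|x|$ for $n=2$, and
$|x|^{-1}$ for $n=3$. Hence
\begin{equation}\label{emb}
\DD\hookrightarrow L^\sigma\qquad\text{for } 2\leq\sigma<\infty\ \ (n=2),\qquad
2\leq\sigma<3\ \ (n=3).
\end{equation}

For $n=3$ we also use the partial wave description of $\HH$
\cite[Section I.1.1]{AGHH}. The subspace of radial functions reduces $\HH$, and
$\HH=-\Delta$ on its orthogonal complement. On radial functions $\psi=\psi(|x|)$,
the substitution $v(y)=y\psi(y)$ turns $\HH$ into $-d^2/dy^2$ with domain
$\{v\in H^2(0,\infty):v'(0)=4\pi\alpha v(0)\}$.

\subsection{Evolution operators and space-time estimates}
Let
\[
Uf(t)=U(t)f=e^{-it\HH}f,\qquad \Ga g(t)=\int_0^tU(t-s)g(s)\,ds .
\]
We use a basic fact of semigroup theory \cite[Proposition 4.1.6]{CH}. If $f\in\DD$
and $g\in W^{1,1}((0,T);L^2)$, then $u=Uf-i\Ga g$ lies in
$C([0,T];\DD)\cap C^1([0,T];L^2)$ and solves $i\partial_tu=\HH u+g$.
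Differentiating $\Ga g(t)=\int_0^tU(s)g(t-s)\,ds$ gives
\begin{equation}\label{dt}
\partial_tu=-iU\big(\HH f+g(0)\big)-i\Ga\partial_tg .
\end{equation}

\begin{dfn}
A pair $(r,\sigma)$ is admissible if $\frac2r+\frac n\sigma=\frac n2$ and $\sigma$
is as in \eqref{emb}. In particular $r>2$.
\end{dfn}

\begin{prop}\label{p:str}
Let $(r,\sigma)$ be admissible and $T_0>0$. There is $K=K(T_0)$ such that for all
$T\leq T_0$, $f\in L^2$ and $g\in L^{1,2}$
\begin{equation}\label{str}
\|Uf-i\Ga g\|_{r,\sigma}\leq K\big(\|f\|+\|g\|_{1,2}\big).
\end{equation}
\end{prop}

\begin{proof}[{\bf Proof}]
By Minkowski's inequality we may take $g=0$. By unitarity it is enough to treat
$\sigma>2$ and a single $T\in(0,1]$, and by density we may take $f\in\DD$. Then
$u=Uf$ is bounded and continuous from $\RE$ to $\DD$.

\smallskip\noindent\emph{The case $n=2$.} We first bound $q(t)=q(u(t))$. Let
$\mu=2\la_0$. On the line $\Im\la=\mu$ we have $|\Lambda^\la|\leq4\pi/\ln2$ and
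\[
\|G^\la\|^2=\frac1{4\pi}\int_0^\infty\frac{ds}{|s+\la|^2}\leq\frac1{4\mu}.
\]
So \eqref{charge} gives $|q(\psi)|\leq C\|(\HH-\omega+i\mu)\psi\|$ uniformly in
$\omega\in\RE$. Apply this to
\[
\psi=\int_\RE e^{i\omega t-\mu|t|}u(t)\,dt
=2\mu(\HH-\omega+i\mu)^{-1}(\HH-\omega-i\mu)^{-1}f .
\]
Since $q(\psi)$ is the Fourier transform of $e^{-\mu|t|}q(t)$, Plancherel's
identity and the spectral theorem yield
\begin{equation}\label{qL2}
\int_\RE e^{-2\mu|t|}|q(t)|^2dt\leq C\int_\RE\|(\HH-\omega-i\mu)^{-1}f\|^2d\omega
=\frac{C\pi}{\mu}\|f\|^2 .
\end{equation}

By \eqref{charge}, $i\partial_tu=-\Delta u-q(t)\delta$. The free Duhamel formula
in $H^{-2}$ gives $u(t)=e^{it\Delta}f+B(t)$, where $B(t)$ is the limit in $H^{-2}$,
as $\ve\downarrow0$, of
\[
B_\ve(t,x)=\frac1{4\pi}\int_\ve^te^{i|x|^2/4s}q(t-s)\frac{ds}s
=\frac1{4\pi}\int_{1/(4t)}^{1/(4\ve)}e^{i|x|^2\xi}\,
q\Big(t-\frac1{4\xi}\Big)\frac{d\xi}\xi .
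\]
This is a one dimensional Fourier transform evaluated at $y=|x|^2$, and
$dx=\pi\,dy$ for radial integrands. The Hausdorff--Young inequality, followed by
the return to $s=1/(4\xi)$, gives
\[
\|B_\ve(t)\|_\sigma^{\sigma'}\leq C\int_0^ts^{\sigma'-2}|q(t-s)|^{\sigma'}ds .
\]
The bound is independent of $\ve$, so it holds for $B(t)$. We have
$0<2-\sigma'<1$ and $\frac{\sigma'}r=\frac{\sigma'}2+(2-\sigma')-1$. By the
Hardy--Littlewood--Sobolev inequality, convolution with $|s|^{\sigma'-2}$ maps
$L^{2/\sigma'}(\RE)$ to $L^{r/\sigma'}(\RE)$. Hence
$\|B\|_{r,\sigma}\leq C\|q\|_{L^2(0,T)}$, and \eqref{qL2} and \eqref{free} give
the claim.

\smallskip\noindent\emph{The case $n=3$.} By \eqref{free} and the partial wave
description we may take $f$ radial and nonzero. The even function
$v(t,y)=|y|\,u(t,|y|)$, $y\in\RE$, is continuous in $t$ with values in $H^1(\RE)$,
and $\partial_yv$ jumps by $8\pi\alpha v(t,0)$ at $y=0$. Therefore
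\[
i\partial_tv=-\partial_y^2v+8\pi\alpha\,v(t,0)\,\delta,\qquad
\|v(0,\cdot)\|_{L^2(\RE)}=(2\pi)^{-1/2}\|f\| .
\]
By the free Duhamel formula on the line, the continuous function
$m(t)=\sup_y|v(t,y)|$ satisfies
\[
m(t)\leq\|e^{it\partial_y^2}v(0,\cdot)\|_{L^\infty(\RE)}
+C\int_0^t\frac{m(t-s)}{\sqrt s}\,ds .
\]
By \eqref{free} and Young's inequality,
$\|m\|_{L^4(0,T)}\leq C\|f\|+C\sqrt T\|m\|_{L^4(0,T)}$. For small $T$ this gives
$\|m\|_{L^4(0,T)}\leq C\|f\|$. Finally $|u(t,x)|\leq m(t)/|x|$ and $\sigma<3$, so
splitting the integral at $|x|=L$ we find
\[
\|u(t)\|_\sigma^\sigma\leq Cm(t)^\sigma L^{3-\sigma}
+\big(m(t)/L\big)^{\sigma-2}\|f\|^2 .
\]
Choose $L=\|f\|^2/m(t)^2$. Since $r=4\sigma/(3\sigma-6)$, we obtain
$\|u(t)\|_\sigma^r\leq Cm(t)^4\|f\|^{r-4}$, and it remains to integrate in $t$.
\end{proof}

The following inequality of Gronwall type will be used three times.

\begin{prop}\label{p:gr}
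Let $(r,\sigma)$ be admissible, $f\in L^2$, $g\in L^{1,2}$ and $w=Uf-i\Ga g$.
Suppose that $\|g(t)\|\leq a(t)\|w(t)\|_\sigma+b(t)$ a.e., with nonnegative
$a\in L^{r'}(0,T)$ and $b\in L^1(0,T)$. Then
\[
\|w\|_{\infty,2}+\|w\|_{r,\sigma}\leq C\big(\|f\|+\|b\|_{L^1}\big),
\]
where $C$ depends on $T$ and $a$ only through upper bounds for $T$ and
$\|a\|_{L^{r'}}$.
\end{prop}

\begin{proof}[{\bf Proof}]
By \eqref{str}, $z(t)=\|f\|+\|b\|_{L^1}+\int_0^ta(s)\|w(s)\|_\sigma\,ds$ is finite
and $\|w\|_{L^r((0,t);L^\sigma)}\leq Kz(t)$. Also $\|w(t)\|\leq z(t)$. By
H\"older's inequality,
\[
z(t)\leq z(s)+K\|a\|_{L^{r'}(s,t)}\,z(t)\qquad(s<t).
\]
Cut $[0,T]$ into $N\leq1+(2K\|a\|_{L^{r'}})^{r'}$ intervals on which the $L^{r'}$
norm of $a$ is at most $1/(2K)$. On each of them $z$ at most doubles, so
$z(T)\leq2^Nz(0)$.
\end{proof}

\section{Well Posedness}\label{s:wp}

A \emph{strong solution} on $[0,T]$ is a function in
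$C([0,T];\DD)\cap C^1([0,T];L^2)$ that satisfies \eqref{cauchy} in $L^2$. It then
satisfies the integral equation
\begin{equation}\label{eq}
\psi=U\psi_0-i\Ga F(\psi),
\end{equation}
as one sees by differentiating $U(-t)\psi(t)$. We denote by $T^*(\psi_0)$ the
supremum of the times $T$ for which a strong solution on $[0,T]$ exists.

\begin{teo}[Local well posedness in $\DD$]\label{local}
Let $p\geq1$ if $n=2$, let $1\leq p<3/2$ if $n=3$, and let $\psi_0\in\DD$.
\begin{enumerate}
\item[1)] A strong solution $\psi$ exists on $[0,T]$, for some $T\in(0,1]$ that
depends on $\psi_0$ only through an upper bound for $\|\psi_0\|_\DD$.
\item[2)] It belongs to $W^{1,r}((0,T);L^\sigma)$ for every admissible pair
$(r,\sigma)$, in particular for $\sigma=p+1$.
\item[3)] For every $T>0$, \eqref{eq} has at most one solution in $C([0,T];\DD)$.
\item[4)] If $T<T^*(\psi_0)$ and $\psi_0^k\to\psi_0$ in $\DD$, then for large $k$
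the solution $\psi^k$ with datum $\psi_0^k$ exists on $[0,T]$, and
$\psi^k\to\psi$ in $C([0,T];\DD)$.
\item[5)] If $T^*=T^*(\psi_0)$ is finite, then $\|\psi(t)\|_\DD\to\infty$ as
$t\uparrow T^*$.
\end{enumerate}
\end{teo}

\begin{remark}
The range of $p$ cannot be enlarged. If $n=3$, $p\geq3/2$ and $q(\psi_0)\neq0$,
then $F(\psi_0)\notin L^2$, so there is no strong solution.
\end{remark}

For $p=1$ the equation is linear, $\psi(t)=e^{\mp it}U(t)\psi_0$, and the theorem
follows from \eqref{str}. From now on $p>1$, and we set
\[
\rho=\frac{4p}{n(p-1)},\qquad \theta=\min\{1,p-1\}.
\]
The hypothesis on $p$ says that $(\rho,2p)$ is admissible. Thus $\rho>2$ and
$\DD\hookrightarrow L^{2p}$. Proposition \ref{p:gr} will always be used with this
pair.

\subsection{Local existence}
The real differential $F'(\zeta)$ of $F:\CO\to\CO$ has norm $p|\zeta|^{p-1}$. It is
homogeneous of degree $p-1$ and smooth away from $0$, so
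$|F'(\zeta)-F'(\eta)|\leq C(|\zeta|+|\eta|)^{p-1-\theta}|\zeta-\eta|^\theta$. By
H\"older's inequality, if $\|u\|_{2p},\|v\|_{2p}\leq R$, then
\begin{align}
\|F'(u)w\|&\leq pR^{p-1}\|w\|_{2p},\label{F1}\\
\|(F'(u)-F'(v))w\|&\leq CR^{p-1-\theta}\|u-v\|_{2p}^\theta\|w\|_{2p}.\label{F2}
\end{align}
Hence $F$ is a $C^1$ map from $L^{2p}$ to $L^2$, with $\|F(u)\|=\|u\|_{2p}^p$ and
\begin{equation}\label{F3}
\|F(u)-F(v)\|\leq pR^{p-1}\|u-v\|_{2p}.
\end{equation}

\begin{proof}[{\bf Proof of Theorem \ref{local}. Parts 1) and 2)}]
Let $\|\psi_0\|_\DD\leq M$, $T\leq1$ and $K=K(1)$. The set
\[
\E=\big\{g\in W^{1,2}((0,T);L^2):\ g(0)=F(\psi_0),\ \|\partial_tg\|_{2,2}\leq1\big\}
\]
is a nonempty, closed, bounded and convex subset of a Hilbert space. It is
therefore weakly compact, hence closed in $L^{2,2}$, and so complete for the
distance $\|g-h\|_{2,2}$.

For $g\in\E$ let $u_g=U\psi_0-i\Ga g$. By \eqref{dt} and \eqref{str},
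\[
\|\partial_tu_g\|_{\rho,2p}\leq K\big(\|\HH\psi_0\|+\|\psi_0\|_{2p}^p+1\big).
\]
Since $u_g(t)=\psi_0+\int_0^t\partial_tu_g$, it follows that
$u_g\in W^{1,\rho}((0,T);L^{2p})$ and
\begin{equation}\label{R}
\|u_g\|_{\infty,2p}\leq R,\qquad\|\partial_tu_g\|_{\rho,2p}\leq R,
\end{equation}
with $R$ depending only on $M$. Put $\kappa=\frac12-\frac1\rho>0$. By the chain
rule, $F(u_g)$ lies in $W^{1,\rho}((0,T);L^2)$ and has derivative
$F'(u_g)\partial_tu_g$. By \eqref{F1}, \eqref{F3}, H\"older's inequality in time
and \eqref{str}, for $g,h\in\E$ we have
\begin{align*}
\|\partial_tF(u_g)\|_{2,2}&\leq pR^{p-1}T^\kappa\|\partial_tu_g\|_{\rho,2p}
\leq pR^pT^\kappa,\\
\|F(u_g)-F(u_h)\|_{2,2}&\leq pR^{p-1}T^\kappa\|\Ga(g-h)\|_{\rho,2p}
\leq pR^{p-1}KT^\kappa\|g-h\|_{2,2}.
\end{align*}
Moreover $F(u_g)(0)=F(\psi_0)$. So for a small $T=T(M)$ the map $g\mapsto F(u_g)$
is a contraction of $\E$ into itself. Let $g$ be its fixed point and $\psi=u_g$.
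Since $F(\psi)=g\in W^{1,1}((0,T);L^2)$, the function $\psi$ is a strong solution,
and \eqref{dt} reads
\begin{equation}\label{eqdt}
\partial_t\psi=-iU\big(\HH\psi_0+F(\psi_0)\big)
-i\Ga\big(F'(\psi)\partial_t\psi\big).
\end{equation}
The sources in \eqref{eq} and \eqref{eqdt} are $g$ and $\partial_tg$, both in
$L^{1,2}$. So \eqref{str} gives part 2).
\end{proof}

\subsection{Unconditional uniqueness}
\begin{proof}[{\bf Proof of Theorem \ref{local}. Part 3)}]
Let $\psi,\tilde\psi\in C([0,T];\DD)$ solve \eqref{eq} with data
$\psi_0,\tilde\psi_0$. By \eqref{emb} both are bounded in $L^{2p}$, say by $R$. By
\eqref{F3}, Proposition \ref{p:gr} applies to $w=\psi-\tilde\psi$ with
$a=pR^{p-1}$ and $b=0$. It gives
\begin{equation}\label{lip}
\|\psi-\tilde\psi\|_{\infty,2}+\|\psi-\tilde\psi\|_{\rho,2p}
\leq C(R,T)\|\psi_0-\tilde\psi_0\| .
\end{equation}
In particular, equal data give equal solutions.
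\end{proof}

Consequently there is a unique maximal solution on $[0,T^*)$. On a compact
subinterval $[0,T]$ it is bounded in $\DD$, so it is a concatenation of finitely
many of the local solutions built above. Hence $F(\psi)\in W^{1,2}((0,T);L^2)$,
and \eqref{eqdt} and part 2) hold for every $T<T^*$.

\subsection{Continuous dependence on initial data}
\begin{proof}[{\bf Proof of Theorem \ref{local}. Part 4)}]
First let $\|\psi_0\|_\DD,\|\tilde\psi_0\|_\DD\leq M$ and $T\leq T(M)$, so that
both solutions satisfy \eqref{R}. Constants may now depend on $M$. Put
$d=\|\psi_0-\tilde\psi_0\|_\DD$ and note that $d\leq Cd^\theta$. By \eqref{eqdt}
and \eqref{F3}, $w=\partial_t(\psi-\tilde\psi)$ has the form $Uf-i\Ga g$, with
$\|f\|\leq Cd$ and
\[
g=F'(\tilde\psi)w+\big(F'(\psi)-F'(\tilde\psi)\big)\partial_t\psi .
\]
By \eqref{F1} and \eqref{F2}, Proposition \ref{p:gr} applies with $a=pR^{p-1}$ and
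$b=C\|\psi-\tilde\psi\|_{2p}^\theta\|\partial_t\psi\|_{2p}$. Since
$1+\theta\leq\rho$, H\"older's inequality, \eqref{R} and \eqref{lip} give
$\|b\|_{L^1}\leq Cd^\theta$. Thus
$\|w\|_{\infty,2}+\|w\|_{\rho,2p}\leq Cd^\theta$, and integrating $w$ in time we
get $\|\psi-\tilde\psi\|_{\infty,2p}\leq Cd^\theta$. Finally
$\HH(\psi-\tilde\psi)=iw-F(\psi)+F(\tilde\psi)$, so \eqref{F3} and \eqref{lip}
yield
\begin{equation}\label{holder}
\max_{0\leq t\leq T}\|\psi(t)-\tilde\psi(t)\|_\DD
\leq C\|\psi_0-\tilde\psi_0\|_\DD^\theta .
\end{equation}
For a general $T<T^*(\psi_0)$, take $M=1+\max_{[0,T]}\|\psi(t)\|_\DD$ and cut
$[0,T]$ into finitely many intervals of length at most $T(M)$. If $\psi^k\to\psi$
in $\DD$ at the left endpoint of one of them, then for large $k$ the solution
$\psi^k$ extends over it, and $\psi^k\to\psi$ uniformly there by \eqref{holder}.
The claim follows by induction.
\end{proof}

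\begin{remark}
Estimate \eqref{holder} is a little more than was claimed: the flow is locally
H\"older continuous in $\DD$, and locally Lipschitz if $p\geq2$.
\end{remark}

\subsection{Blow-up alternative}
\begin{proof}[{\bf Proof of Theorem \ref{local}. Part 5)}]
Suppose that $T^*<\infty$ and $\|\psi(t_j)\|_\DD\leq M$ along a sequence
$t_j\uparrow T^*$. By part 1) the solution extends to $[0,t_j+T(M)]$. For large
$j$ this contradicts the definition of $T^*$.
\end{proof}

\section{Conservation laws and global well posedness}\label{s:gwp}

\subsection{Mass and energy conservation}
Only the first of the two conservation laws is used afterwards.

\begin{prop}\label{p:cons}
Along the maximal solution of Theorem \ref{local}, the mass $\|\psi\|^2$ and the
energy $E(\psi)=\frac12\langle\psi,\HH\psi\rangle\pm\frac1{p+1}\|\psi\|_{p+1}^{p+1}$
are constant.
\end{prop}

\begin{proof}[{\bf Proof}]
We have $\frac d{dt}\|\psi\|^2=2\Re\langle\psi,-i(\HH\psi+F(\psi))\rangle=0$. By
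the symmetry of $\HH$ and part 2) of Theorem \ref{local}, $E(\psi(t))$ is locally
absolutely continuous, with derivative
$\Re\langle\partial_t\psi,\HH\psi+F(\psi)\rangle
=\Re\langle\partial_t\psi,i\partial_t\psi\rangle=0$.
\end{proof}

\subsection{Global existence}

\begin{teo}[Global existence]\label{global}
Let $1<p<3$ if $n=2$ and $1<p<3/2$ if $n=3$. Then $T^*(\psi_0)=\infty$ for every
$\psi_0\in\DD$.
\end{teo}

\begin{proof}[{\bf Proof}]
In both cases $n(p-1)<4$, that is, $p<\rho$. Suppose that $T^*<\infty$, and let
$K=K(T^*)$ and $A=K\|\psi_0\|+1$. Choose $t_0\in[0,T^*)$ with
$K(T^*-t_0)^{1-p/\rho}A^p<1$, and set $y(t)=\|\psi\|_{L^\rho((t_0,t);L^{2p})}$ for
$t_0\leq t<T^*$. We apply \eqref{str} to the integral equation started at $t_0$.
Conservation of mass and H\"older's inequality give
\[
y(t)\leq K\|\psi_0\|+K\int_{t_0}^t\|\psi(s)\|_{2p}^p\,ds
\leq K\|\psi_0\|+K(T^*-t_0)^{1-p/\rho}y(t)^p .
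\]
So $y$ never takes the value $A$. Since $y$ is continuous and $y(t_0)=0$, we have
$y<A$, and therefore $\psi\in L^\rho((0,T^*);L^{2p})$.

Because $(p-1)\rho'\leq\rho$, the function $a(t)=p\|\psi(t)\|_{2p}^{p-1}$ belongs
to $L^{\rho'}(0,T^*)$. By \eqref{F1}, Proposition \ref{p:gr} applies to
\eqref{eqdt} with this $a$ and $b=0$. It bounds
$\|\partial_t\psi\|_{\infty,2}+\|\partial_t\psi\|_{\rho,2p}$ uniformly in $T<T^*$.
Integrating in time, we see that $\|\psi(t)\|_{2p}$ is bounded on $[0,T^*)$. Then
so is $\|\HH\psi(t)\|\leq\|\partial_t\psi(t)\|+\|\psi(t)\|_{2p}^p$, which
contradicts part 5) of Theorem \ref{local}.
\end{proof}

\end{document}
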